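\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
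\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{The Largest Minimum Distance of Locally Repairable Codes:
A Sharp Bound and Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a new upper bound on the minimum distance of linear and nonlinear
codes with all-symbol $(r,\delta)$-locality. Unless a certain sparse
multigraph exists, the distance falls short of the Singleton-type bound by an
explicit amount, and in that case linear codes always attain the new bound.
For matroids the bound is sharp for all parameters. For linear codes over
large fields it is sharp outside an explicit exceptional range, and in
particular whenever the rate is at least $1/5$, or $\delta\leq r+4$, or the
length is at least $(r+\delta-1)(r+\delta-2)$. Some exception is necessary:
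inside that range, attaining the bound can depend on the characteristic of
the field.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{distributed} storage system spreads encoded data over many
nodes, and it must regularly rebuild the nodes that fail. The cost of a
repair grows with the number of nodes that are contacted. \emph{Locally
repairable codes} (LRCs) \cite{GHSY,PD} keep this number small. To cope with
several failures at once, Prakash \emph{et al.} \cite{PKLK} required every
symbol to lie in a set of at most $r+\delta-1$ symbols within which any
$\delta-1$ erasures can be corrected. This property is called all-symbol
$(r,\delta)$-locality, or $(r,\delta)_a$-locality.

Locality reduces the minimum distance. An $[n,k,d]$ code with
$(r,\delta)_a$-locality obeys the Singleton-type bound \cite{GHSY,PKLK}
\begin{equation}\label{eq:singleton}
 d\leq d^*\triangleq n-k+1-\left(\ceil{\frac kr}-1\right)(\delta-1).
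\end{equation}
Over large fields, \eqref{eq:singleton} is attained when $r+\delta-1$ divides
$n$ (see, e.g., \cite{SRKV,SDYL,TB}), but it is not attained in general. The
basic problem is therefore to find $d_{\max}$, the largest minimum distance
of a linear code with given $n,k,r,\delta$, with no restriction on the finite
field.

For $\delta=2$ the answer is $d^*$ or $d^*-1$. Wang and Zhang \cite{WZ}
decided between the two in a range that includes $n\geq(r+1)^2$. Khabbazian
and M\'edard \cite{KM} showed that the decision is always equivalent to an
extremal problem on multigraphs. Less is known for $\delta>2$, where
$d_{\max}$ may lie anywhere between $d^*-\delta+1$ and $d^*$. Song \emph{et
al.} \cite{SDYL} and Westerb\"ack \emph{et al.} \cite{WFEH} decided in many
cases whether $d_{\max}=d^*$. P\"oll\"anen \emph{et al.} \cite{PWFH} improved
the lower bound on $d_{\max}$ from \cite{WFEH}. They proved that their bound
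is optimal within one class of matroids whenever that class does not reach
$d^*$, and they suggested that it is tight or almost tight without the
restriction to this class. The strongest general upper bound that we know of
is due to Cai, Fan, Miao, Schwartz, and Tang \cite[Theorem 1]{CFMST}. It
involves a quantity that depends on the repair sets of the code. They showed
that it is sharp in two families of cases, both of which require
$(k\bmod r)>r/2$ and $k>r(r+\delta-1)$. They also listed two ranges in which
the tightness of \eqref{eq:singleton} was open, and they asked for the sharp
bound in the cases where \eqref{eq:singleton} is not tight.

In this paper we give a bound that depends only on $n,k,r,\delta$. We assume
$k>r$ and $\delta\geq2$, and throughout we write
\begin{equation}\label{eq:par}
\begin{aligned}
 s&=r+\delta-1, & e&=\delta-1,\\
 n&=ws+m,\quad 0\leq m<s, \qquad& k&=ur+v,\quad 0<v\leq r,\\
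 N&=\ceil{n/s},\quad b=Ns-n, & a&=r-v.
\end{aligned}
\end{equation}
Call a loopless multigraph \emph{admissible} if every $u+1$ of its vertices
span at most $a$ edges, and let $\ex=\ex(N,u+1,a)$ be the largest number of
edges in an admissible multigraph on $N$ vertices. Our main result
(Theorem~\ref{thm:main}) is that every code with $(r,\delta)_a$-locality,
linear or not, satisfies
\begin{equation}\label{eq:dbar}
 d\leq\bar d\triangleq
 \begin{cases}
  d^*, & \text{if } b\leq\ex,\\
  d^*-\min\{\delta-1,\tau\}, & \text{if } b>\ex,
 \end{cases}
 \qquad\text{where}\quad
 \tau=u\floor{\frac mw}+\min\{u,\,m\bmod w\}.
\end{equation}
The second value in \eqref{eq:dbar} is exactly the lower bound of
\cite{PWFH}. We then show that $\bar d$ is attained by a matroid for all
parameters, and by linear codes over all sufficiently large fields unless
\begin{equation}\label{eq:exc}
 2\leq u\leq a,\qquad u^2\leq w<b,\qquad a+u(u-1)r<b\leq\ex,\qquad n>5k
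\end{equation}
all hold. We call such parameters \emph{exceptional}. Since $b<s$, they have
rate below $1/5$, $\delta\geq r+5$, and $n<s(s-1)$.

Thus $d_{\max}=\bar d$ for all non-exceptional parameters. For these
parameters, and for all parameters in the case of matroids, this confirms the
suggestion of \cite{PWFH} and answers both questions of \cite{CFMST} in terms
of the function $\ex$. For $\delta=2$ we recover the theorem of \cite{KM}. We
do not determine $d_{\max}$ for all exceptional parameters, but we show that
among them the existence of a linear code attaining \eqref{eq:singleton} can
depend on the characteristic, however large the field is.
Table~\ref{tab} summarizes the results.

\begin{table}[t]
\caption{The largest minimum distance under $(r,\delta)_a$-locality}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|}
\hline
Parameters & Matroids & Linear codes over large fields & Reference\\ \hline
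$b>\ex$ & $d^*-\min\{\delta-1,\tau\}$ & $d^*-\min\{\delta-1,\tau\}$
 & Theorems \ref{thm:main}, \ref{thm:below}\\ \hline
$b\leq\ex$, not exceptional & $d^*$ & $d^*$
 & Theorems \ref{thm:graph}, \ref{thm:u1}\\ \hline
exceptional & $d^*$ & can depend on the characteristic
 & Theorems \ref{thm:matroid}, \ref{thm:char}\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:prop} describes
the repair sets of a code whose distance is close to $d^*$, and
Section~\ref{sec:bound} derives the bound from this description.
Section~\ref{sec:cases} evaluates the bound in closed form in several cases
and compares it with \cite{CFMST}. The constructions are in
Section~\ref{sec:cons}, and Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. By a \emph{rank function} on $[n]$ we mean a monotone
submodular function $\rho:2^{[n]}\to\mathbb R$ such that
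$0\leq\rho(X)\leq|X|$ for all $X$ and $k=\rho([n])$ is an integer. Its
\emph{minimum distance} is
\[ d=n-\max\{|X|:\rho(X)<k\}. \]
The integer-valued rank functions are those of matroids, for which we refer
to \cite{Oxley}. A code $\cC\subseteq\Sigma^n$ of size $|\Sigma|^k$ also
defines a rank function: $\rho(X)$ is the entropy, to the base $|\Sigma|$, of
the restriction to $X$ of a uniformly random codeword (cf.\ \cite{PD,WFH}).
For $X\subseteq Y$ we have $\rho(X)=\rho(Y)$ exactly when the symbols in $X$
determine those in $Y$, so $d$ is the minimum Hamming distance of $\cC$. If
$\cC$ is linear, then $\rho(X)$ is the rank of the corresponding columns of a
generator matrix.

The \emph{nullity} and the \emph{closure} of $X\subseteq[n]$ are
\[ \eta(X)=|X|-\rho(X),\qquad \cl(X)=\{x:\rho(X\cup\{x\})=\rho(X)\}. \]
By submodularity, both are monotone in $X$, and $\rho(\cl(X))=\rho(X)$.

\begin{definition}[\cite{PKLK,WFEH,WFH}]
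A set $S\subseteq[n]$ is a \emph{repair set} if $|S|\leq s$ and
$\rho(S\setminus T)=\rho(S)$ for every $T\subseteq S$ with $|T|\leq e$. A rank
function, code, or matroid has \emph{$(r,\delta)_a$-locality} if its repair
sets cover $[n]$.
\end{definition}

Every repair set has rank at most $r$. For a rank function with
$(r,\delta)_a$-locality we define the integer
\[ t=d^*-d. \]
The next lemma contains the two steps of the usual proof of
\eqref{eq:singleton} \cite{GHSY,PKLK}.

\begin{lemma}\label{lem:basic}
Let $\rho$ have $(r,\delta)_a$-locality, and let $\rho(X)<k$. Then:
\begin{enumerate}
\item $\eta(X)\leq ue+t$.
\item Some repair set $S$ is not contained in $\cl(X)$. Every such $S$
 satisfies $\rho(X\cup S)\leq\rho(X)+r$ and $\eta(X\cup S)\geq\eta(X)+e$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $Y\supseteq X$ be maximal with $\rho(Y)<k$. Then $\rho(Y)\geq k-1$ and
$|Y|\leq n-d$, so $\eta(X)\leq\eta(Y)\leq n-d-k+1=ue+t$.

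The set $S$ exists because $\cl(X)\neq[n]$, and the bound on the rank follows
from $\rho(S)\leq r$. If $|S\setminus X|\leq e$, then
$S\subseteq\cl(S\cap X)\subseteq\cl(X)$, which is false. So we may choose
$T\subseteq S\setminus X$ with $|T|=e$. Since $T\subseteq\cl(S\setminus T)$,
we get $\eta(X\cup S)=\eta((X\cup S)\setminus T)+e\geq\eta(X)+e$.
\end{IEEEproof}

\begin{remark}\label{rem:par}
Applying Lemma~\ref{lem:basic}-2) $u+1$ times, starting from the empty set,
gives
\[ n\geq k+(u+1)e=(u+1)s-a. \]
We assume this necessary condition throughout. It has the following
consequences.
\begin{enumerate}
\item We have $w\geq u\geq1$ and $N\geq u+1$. Hence $\tau$ is defined,
 $\tau\leq m$, and $a\leq\ex<\infty$.
\item If $N=u+1$, then $b\leq a$. Hence $b>\ex$ implies $m=s-b>0$, $N=w+1$,
 and $w\geq u+1$.
\end{enumerate}
\end{remark}

For a set $I$ of vertices of a multigraph, $E(I)$ denotes the number of edges
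with both ends in $I$. If the multigraph is admissible, then averaging over
the $(u+1)$-subsets of $I$ gives
\begin{equation}\label{eq:avg}
 E(I)\leq a\,\frac{j(j-1)}{u(u+1)}\qquad\text{for } j=|I|\geq u+1.
\end{equation}

\section{Properties of LRCs Close to the Singleton-Type Bound}\label{sec:prop}

In this section $\rho$ is a rank function with $(r,\delta)_a$-locality and
\begin{equation}\label{eq:close}
 t<e.
\end{equation}
The main difficulty for $\delta>2$ is that a repair set may be determined by a
few others and still contain new coordinates. We show that under
\eqref{eq:close} such dependencies are very restricted. The repair sets are
themselves the elements of a matroid of rank $u+1$, and this matroid is close
to uniform. The proofs are given in Appendix~\ref{app:prop}.

Let $\Gamma$ be the set of all repair sets. For $\cV\subseteq\Gamma$ put
\[ U(\cV)=\bigcup_{S\in\cV}S,\qquad F(\cV)=\cl(U(\cV)),\qquad
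   \Delta(\cV)=s|\cV|-|U(\cV)|. \]
The quantity $\Delta$ is the measure of overlap used in \cite{CFMST}.

\begin{definition}
A family $\cV\subseteq\Gamma$ is \emph{independent} if its members can be
ordered as $S_1,\dots,S_j$ so that
$S_i\not\subseteq\cl(S_1\cup\dots\cup S_{i-1})$ for all $1\leq i\leq j$.
\end{definition}

\begin{proposition}\label{prop:chain}
Let $\cV$ be independent and $j=|\cV|$. Then $j\leq u+1$, with equality if
and only if $\rho(F(\cV))=k$. Moreover:
\begin{enumerate}
\item If $j\leq u$, then $je\leq\eta(U(\cV))\leq\eta(F(\cV))\leq je+t$. In
 particular, $t\geq0$.
\item $\Delta(\cV)\leq jr-\rho(F(\cV))\leq a$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:matroid}
The independent families are the independent sets of a matroid on $\Gamma$.
Its rank function $h$ satisfies $h(\cV\cup\{S\})=h(\cV)$ if and only if
$S\subseteq F(\cV)$.
\end{proposition}

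From now on, a \emph{circuit} is a circuit of this matroid, and a
\emph{triangle} is a circuit with three members. A family of repair sets is
in \emph{general position} if it contains no circuit with at most $u+1$
members. The next proposition refines the observation of
\cite[Proposition 3]{CFMST} that a repair set mostly covered by several
others forces an overlap of at least $r/2$.

\begin{proposition}\label{prop:circuit}
Every circuit $\cV$ with $3\leq|\cV|\leq u+1$ is a triangle. For such a
circuit, the numbers $D=2r-\rho(F(\cV))$ and $\xi=\eta(F(\cV))-2e$ satisfy
\[ D\leq a\qquad\text{and}\qquad 2D\geq s-\xi\geq s-t>r. \]
\end{proposition}

\begin{proposition}\label{prop:unique}
If $u\geq3$, then $F(\cV)$ is the same set for all triangles $\cV$.
\end{proposition}

The last proposition turns overlaps into edges. For $\delta=2$ this step is
due to \cite{KM}.

\begin{proposition}\label{prop:graph}
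If there are $N$ repair sets in general position, then $b\leq\ex$.
\end{proposition}

\section{A Sharp Bound}\label{sec:bound}

If there are no $N$ repair sets in general position, then few closures
suffice to cover $[n]$. Some of them must be large, and their union has small
rank and large nullity. The following proposition makes this precise.

\begin{proposition}\label{prop:dich}
Let $\rho$ have $(r,\delta)_a$-locality, with $w\geq u+1$ and
$t<\min\{e,\tau\}$. Then either there are $N$ repair sets in general
position, or $u=2$ and $b<2a$.
\end{proposition}
\begin{IEEEproof}
Since $0\leq t<\tau\leq m$, we have $N=w+1$ and $b=s-m$. The inequality
$t<\tau$ gives $\floor{t/u}\leq\floor{m/w}$ and
$t<u\floor{m/w}+(m\bmod w)$. Hence $t+(w-u)\floor{t/u}<m$, that is,
\begin{equation}\label{eq:nlarge}
 n>ws+t+(w-u)\floor{t/u}.
\end{equation}
Assume that every family in general position has at most $w$ members.

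We use the following estimate twice. Let $A_1,A_2,\dots$ be at least $u$
disjoint sets, each of rank at most $r$, with sizes $y_1\geq y_2\geq\cdots$.
The union of the first $u$ has rank at most $ur<k$, so
Lemma~\ref{lem:basic}-1) gives
\begin{equation}\label{eq:top}
 y_1+\dots+y_u\leq us+t,\qquad\text{and hence}\qquad
 y_i\leq s+\floor{t/u}\quad\text{for } i\geq u.
\end{equation}

Let $\cP\subseteq\Gamma$ be a maximal family containing no circuit with one
or two members. By maximality and Proposition~\ref{prop:matroid}, every
repair set lies in $\cl(S)$ for some $S\in\cP$. These closures have rank at
most $r$ and cover $[n]$.

\textbf{Case 1}: $\cP$ is in general position. Then $|\cP|\leq w$, so $[n]$
can be partitioned into $w$ sets of rank at most $r$, some possibly empty. By
\eqref{eq:top},
\[ n\leq us+t+(w-u)\left(s+\floor{t/u}\right), \]
which contradicts \eqref{eq:nlarge}.

\textbf{Case 2}: $\cP$ is not in general position. By
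Proposition~\ref{prop:circuit}, $u\geq2$ and $\cP$ contains a triangle $\cV$.
Let $F=F(\cV)$, and let $D$ and $\xi$ be as in that proposition. If $u=2$,
then
\[ b=s-m<s-t\leq2D\leq2a, \]
and we are done. So let $u\geq3$.

Let $\cP'$ consist of the members of $\cP$ that are not contained in $F$, and
add to it two members of $\cV$. The resulting family is in general position.
Indeed, by Propositions~\ref{prop:circuit} and~\ref{prop:unique}, a circuit
in it with at most $u+1$ members would consist of three subsets of $F$.
Therefore $|\cP'|\leq w-2$. We may thus partition $[n]\setminus F$ into sets
$A_1,\dots,A_{w-2}$ of sizes $y_1\geq\dots\geq y_{w-2}$, each of which is
empty or is contained in $\cl(S)$ for some $S\in\cP'$. Note that
$w-2\geq u-1$.

The set $F\cup A_1\cup\dots\cup A_{u-2}$ has rank at most $ur-D<k$. By
Lemma~\ref{lem:basic}-1),
\begin{equation}\label{eq:first}
 |F|+y_1+\dots+y_{u-2}\leq us+t-D.
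\end{equation}
Next, if $A_{u-1}\neq\emptyset$, then $F\cup A_{u-1}$ lies in the closure of
the union of an independent family of $3\leq u$ repair sets. By
Proposition~\ref{prop:chain}-1),
\[ 3e+t\geq\eta(F\cup A_{u-1})\geq(2e+\xi)+y_{u-1}-r. \]
Using $s-\xi\leq2D$, $t<e$, and $D\leq a<r$, we obtain
\begin{equation}\label{eq:second}
 y_{u-1}\leq s+t-\xi\leq t+2D\leq s+D.
\end{equation}
The bound $y_{u-1}\leq s+D$ also holds if $A_{u-1}$ is empty. Finally,
\eqref{eq:top} bounds each of the remaining $w-u-1$ sizes
$y_u,\dots,y_{w-2}$, if there are any. Adding these bounds to
\eqref{eq:first} and \eqref{eq:second} gives
\[ n\leq ws+t+(w-u-1)\floor{t/u}, \]
which again contradicts \eqref{eq:nlarge}.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every rank function with $(r,\delta)_a$-locality, and in particular every
linear code, nonlinear code, or matroid with $(r,\delta)_a$-locality,
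satisfies $d\leq\bar d$. That is, \eqref{eq:singleton} holds, and if
$b>\ex(N,u+1,a)$, then
\[ d\leq n-k+1-\left(\ceil{\frac kr}-1\right)(\delta-1)
   -\min\left\{\delta-1,\ u\floor{\frac mw}+\min\{u,\,m\bmod w\}\right\}. \]
\end{theorem}
\begin{IEEEproof}
If $t\geq e$ there is nothing to prove. Otherwise $t\geq0$ by
Proposition~\ref{prop:chain}, and it remains to exclude the case that $b>\ex$
and $t<\tau$. In that case $N=w+1\geq u+2$ by Remark~\ref{rem:par}, and
Propositions~\ref{prop:graph} and~\ref{prop:dich} give $u=2$ and $b<2a$.
Since $N\geq4$, we may take two disjoint pairs of vertices and join each pair
by $a$ parallel edges. Any three vertices span at most $a$ edges, so
$\ex\geq2a>b$, a contradiction.
\end{IEEEproof}

\section{Case Analysis of the Bound}\label{sec:cases}

A closed formula for $\ex$ in all cases should not be expected. For $a=u$,
computing it amounts to the extremal problem for graphs of given girth, and
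this difficulty is already present for $\delta=2$ \cite{KM}. In wide ranges,
however, $\ex$ is explicit. The facts in the next lemma are essentially known
(see \cite{KM}, and \cite{WZ,WFEH} for the range $a<u$). We include a short
proof.

\begin{lemma}\label{lem:ex}
The function $\ex=\ex(N,u+1,a)$ has the following properties.
\begin{enumerate}
\item $\ex\leq\floor{\frac{aN(N-1)}{u(u+1)}}$, with equality if $N\leq u+2$
 or $\binom{u+1}{2}\mid a$.
\item If $a\geq u$, then every forest is admissible, so $\ex\geq N-1$.
\item If $a<u$ and $c=u-a$, then
 $\ex=N-c-\ceil{\frac{N-u}{\floor{u/c}}}$, and this value is attained by a
 forest. In particular, $\ex=a$ if $u>2a$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) The inequality is \eqref{eq:avg}, and equality is clear for $N=u+1$. If
$\binom{u+1}2\mid a$, join every pair of vertices by $a/\binom{u+1}2$ edges.
If $N=u+2$, put $\beta=\floor{a(u+2)/u}$ and take the edges $\{2i-1,2i\}$,
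$1\leq i\leq\beta$, with vertices read modulo $N$. Every degree is at least
$\floor{2\beta/N}$, so deleting a vertex leaves at most
$\ceil{\beta u/(u+2)}\leq a$ edges.

2) In a forest, $u+1$ vertices span at most $u$ edges.

3) Split $u$ vertices as evenly as possible into $c$ trees, and split the
other $N-u$ vertices into as few trees of order at most $\floor{u/c}$ as
possible. Any $u+1$ vertices meet at least $c+1$ trees, so they span at most
$u-c=a$ edges. This forest has the stated number of edges.

Conversely, take an admissible multigraph. Let $T_1,\dots,T_\nu$ be the vertex
sets of its tree components, in nonincreasing order of size, and let $Z$ be
the set of the remaining vertices. Then $E(Z)=|Z|+z$ with $z\geq0$, and there
are $N+z-\nu$ edges in total. List the vertices component by component, first
$Z$ and then $T_1,T_2,\dots$, so that every initial segment of each component
is connected. Let $I$ consist of the first $u+1$ vertices. If $I\subseteq Z$,
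then $E(I)\geq u>a$. So $I$ meets $i\geq1$ trees, and $E(I)=u+1+z-i\leq a$
gives $i>c+z$. Hence $Z\cup T_1\cup\dots\cup T_{c+z}$ has at most $u$
vertices, and every later tree has at most $\floor{u/c}$ vertices. It follows
that $\nu\geq c+z+\ceil{(N-u)/\floor{u/c}}$, as required.
\end{IEEEproof}

\begin{corollary}\label{cor:cases}
Let $m>0$. Every code with $(r,\delta)_a$-locality satisfies
$d\leq d^*-\min\{\delta-1,\tau\}$ in each of the following cases:
\begin{enumerate}
\item $u(u+1)\,b>w(w+1)\,a$;
\item $u>a$ and $b>w+1-(u-a)-\ceil{\frac{w+1-u}{\floor{u/(u-a)}}}$;
\item $u>2a$ and $m<v+\delta-1$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Here $N=w+1$, and $m<v+\delta-1$ is equivalent to $b>a$. In each case
$b>\ex$ by Lemma~\ref{lem:ex}.
\end{IEEEproof}

By Theorem~\ref{thm:below} below, the bound in Corollary~\ref{cor:cases} is
the exact value of $d_{\max}$. Case 3) contains both families for which
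$d_{\max}$ was found in \cite[Theorem 3]{CFMST}. Case 1) strengthens
\cite[Corollary 4]{CFMST}, which assumes $u(u-1)b>w(w+1)a$ and $2v>r$ and
concludes that $d<d^*$. Note also that $n\geq s(s-1)$ implies $b<N$. For such
lengths, parts 2) and 3) of Lemma~\ref{lem:ex} give $\bar d$ in closed form
for every $k$.

\begin{remark}
The bound of \cite[Theorem 1]{CFMST} involves an integer $M\geq0$ that
depends on the code. To obtain a bound on $d_{\max}$, one takes its weakest
value over $M$. The result is never stronger than Theorem~\ref{thm:main}. For
$b>\ex$ this holds because $\bar d$ is attained. For $b\leq\ex$, the value of
that bound at $M=0$ is $d^*$, because the quantity
\[ \Phi(n,u)=\min\left\{b,\max\left\{\floor{\frac u2},
   \ceil{\frac{u(u-1)b}{w(w+1)}}\right\}\right\} \]
of \cite{CFMST} is then at most $a$, by parts 1) and 3) of
Lemma~\ref{lem:ex}. Its value at $M=0$ is also $d^*$ whenever $2v\leq r$,
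whereas Theorem~\ref{thm:main} has no such limitation.
\end{remark}

\begin{example}
Let $r=4$, $k=10$, $\delta\geq3$, and $n=4\delta+7$. These parameters lie in
the open range RI of \cite{CFMST}, and the bound of that paper gives only
$d_{\max}\leq d^*$. Here $u=a=2$, $w=3$, $m=\delta-2$, and $b=5>4=\ex$.
Hence
\[ d_{\max}=d^*-\ceil{2(\delta-2)/3}, \]
so the improvement is unbounded. For $\delta=5$ we get $n=27$, $d^*=10$, and
$d_{\max}=8$.
\end{example}

\section{Optimal LRCs Attaining the Bound}\label{sec:cons}

We begin with a standard construction, a generic parity-check matrix with
prescribed supports. Versions of it appear in \cite{KM} and, in the language
of gammoids, in \cite{WFEH}. Given sets $B_i$ and numbers $c_i$, we write
$B_I=\bigcup_{i\in I}B_i$ and $c_I=\sum_{i\in I}c_i$.

A \emph{generic specialization} of a matrix of polynomials over $\F_q$ is an
assignment of values in $\F_q$ to the variables under which every nonzero
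minor stays nonzero. For the matrices below, the product of these minors has
degree bounded independently of $q$. A generic specialization therefore
exists for all sufficiently large $q$.

\begin{construction}\label{con:A}
Let $B_1,\dots,B_\nu$ cover $[n]$, and let $c_1,\dots,c_\nu$ be integers with
$e\leq c_i<|B_i|\leq r+c_i$ and $c_{[\nu]}\leq n-k$. Form an $(n-k)\times n$
matrix as follows. For each $i$, it has $c_i$ rows that are zero outside
$B_i$. All other entries of the matrix are distinct variables. Let $H$ be a
generic specialization, and let $\cC$ be any $k$-dimensional subspace of
$\ker H$.
\end{construction}

\begin{lemma}\label{lem:hall}
The code of Construction~\ref{con:A} has $(r,\delta)_a$-locality. If
$\mu\geq0$ is an integer such that $|B_I|-c_I\geq k$ whenever $c_I>\mu$, then
$d\geq n-k+1-\mu$.
\end{lemma}
\begin{IEEEproof}
In the $c_i$ rows belonging to $B_i$, any $c_i$ columns of $B_i$ are
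independent. So a nonzero word of $\cC$ restricted to $B_i$ is zero or has
weight at least $c_i+1$. Deleting any $c_i-e$ coordinates from $B_i$ thus
leaves a repair set, and these sets cover $B_i$.

Let $Y$ be a nonempty set of at most $n-k-\mu$ columns, and put
$I=\{i:B_i\cap Y=\emptyset\}$. Exactly $n-k-c_I$ rows have a variable in a
column of $Y$. This number is at least $|Y|$. This is clear if $c_I\leq\mu$,
and otherwise $|Y|\leq n-|B_I|\leq n-k-c_I$. By Hall's theorem, any set of at
most $n-k-\mu$ columns can be matched to distinct rows through variable
entries. The corresponding minor is nonzero, so these columns of $H$ are
independent.
\end{IEEEproof}

The lower bound in the next theorem, and the two choices of blocks, are from
\cite{PWFH,WFEH}. What is new is that the resulting codes are optimal
whenever $b>\ex$.

\begin{theorem}\label{thm:below}
If $w\geq u+1$, then over every sufficiently large field there is a linear
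$[n,k,d]$ code with $(r,\delta)_a$-locality and $d\geq d^*-\min\{e,\tau\}$.
In particular, if $b>\ex$, then $d_{\max}=d^*-\min\{\delta-1,\tau\}$.
\end{theorem}
\begin{IEEEproof}
\textbf{Case 1}: $\tau\leq e$. Partition $[n]$ into $w$ blocks whose sizes
differ by at most one, and let $c_i=|B_i|-r$. Then $c_{[w]}=n-wr\leq n-k$.
The $u$ largest $c_i$ add up to $\mu=ue+\tau$. So $c_I>\mu$ implies
$|I|\geq u+1$ and $|B_I|-c_I=r|I|\geq k$.

\textbf{Case 2}: $\tau>e$, so that $m>e$. Partition $[n]$ into $w$ blocks of
size $s$ and one block of size $m$, and let $c_i=e$ and $\mu=(u+1)e$. If
$c_I>\mu$, then $I$ includes at least $u+1$ blocks of size $s$, so
$|B_I|-c_I\geq(u+1)r\geq k$. For $I=[w+1]$ this also gives
$c_{[w+1]}\leq n-k$.

In both cases Lemma~\ref{lem:hall} applies. The last claim follows from
Remark~\ref{rem:par} and Theorem~\ref{thm:main}.
\end{IEEEproof}

For $b\leq\ex$ we let the blocks overlap along the edges of a multigraph, as
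in \cite{WFEH,KM}. In contrast with \cite{WFEH,PWFH}, a block may share $r$
or more of its coordinates with other blocks.

\begin{construction}\label{con:B}
Let $G$ be an admissible multigraph on $[N]$ with exactly $b$ edges. Take one
coordinate for each edge, and $s-\deg(i)$ \emph{private} coordinates for each
vertex $i$. This is possible because $\deg(i)\leq b<s$, and it gives $Ns-b=n$
coordinates. Let $B_i$ consist of the edges at $i$ and the private
coordinates of $i$. Then
\begin{equation}\label{eq:BI}
 |B_I|-e|I|=r|I|-E(I)\qquad\text{for all } I\subseteq[N].
\end{equation}
\end{construction}

Call $I\subseteq[N]$ \emph{overfull} if $|I|\geq u+1$ and $r|I|-E(I)<k$.

\begin{lemma}\label{lem:over}
An overfull set of size $j$ in an admissible multigraph satisfies
$a(j+u)>ru(u+1)$, and hence $j>u^2$. An admissible forest has no overfull
set.
\end{lemma}
\begin{IEEEproof}
An overfull set $I$ has $E(I)-a>(j-u-1)r$, while \eqref{eq:avg} gives
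$E(I)-a\leq a(j-u-1)(j+u)/(u(u+1))$. The first claim follows, since $a<r$. In
a forest we can reduce $I$ to $u+1$ vertices by repeatedly deleting a vertex
with at most one remaining neighbor, so $E(I)-a\leq j-u-1$.
\end{IEEEproof}

\begin{theorem}\label{thm:graph}
Let $u\geq2$ and $b\leq\ex$, and assume that the parameters are not
exceptional. Then over every sufficiently large field there is a linear
$[n,k,d^*]$ code with $(r,\delta)_a$-locality.
\end{theorem}
\begin{IEEEproof}
Choose $G$ in Construction~\ref{con:B} to be a forest if this is possible.
Suppose first that $G$ has no overfull set. Take $c_i=e$ and $\mu=ue$. By
\eqref{eq:BI}, $|B_I|-c_I\geq k$ whenever $|I|\geq u+1$, and in particular
$c_{[N]}\leq n-k$. Construction~\ref{con:A} and Lemma~\ref{lem:hall} give the
required code.

Now suppose that $G$ has an overfull set $I$ of size $j$. We show that
\eqref{eq:exc} holds. By Lemma~\ref{lem:over}, $G$ is not a forest, so
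Lemma~\ref{lem:ex} gives $a\geq u$ and $b\geq N=w+1$. Since $j\geq u^2+1$, we
have $w\geq j-1\geq u^2$ and
\[ b\geq E(I)>jr-k\geq a+u(u-1)r. \]
Moreover, $n>ws>(j-1)(jr-k)$. If $u\geq3$, or if $u=2$ and $j\geq6$, then
$j\geq2(u+1)\geq6$. Hence $jr\geq2k$ and $n>5k$. If $u=2$ and $j=5$, then
$7a>6r$ by Lemma~\ref{lem:over}. Hence $k=3r-a<15r/7$ and
$n>4(5r-k)>16k/3$. So the parameters are exceptional.
\end{IEEEproof}

For $u=1$ we use a generator matrix instead, and no further condition is
needed. This extends \cite{PWFH}, where the case $u=1$, $b\leq a(N-1)$ is
treated, to the full range $b\leq a\binom N2$.

\begin{construction}\label{con:C}
Let $u=1$, and take the blocks of Construction~\ref{con:B}. For each
$i\in[N]$ let $M_i$ be a $v\times k$ matrix of new variables. For each
coordinate $x$, stack the one or two matrices $M_i$ with $x\in B_i$. The
stack has at most $k-1$ rows, because $2v=k-a$ and edges exist only if
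$a\geq1$. Complete it to a $(k-1)\times k$ matrix with rows of new variables,
and let $\bg_x$ be the column vector of its signed maximal minors. Thus
$M_i\bg_x=0$ for $x\in B_i$. Let $\cC$ be generated by a generic
specialization of $(\bg_1,\dots,\bg_n)$.
\end{construction}

\begin{theorem}\label{thm:u1}
Let $u=1$ and $b\leq\ex$. Over every sufficiently large field,
Construction~\ref{con:C} gives a linear $[n,k,d^*]$ code with
$(r,\delta)_a$-locality.
\end{theorem}
\begin{IEEEproof}
Call $Y\subseteq[n]$ \emph{light} if $|Y|\leq k$ and $|Y\cap B_i|\leq r$ for
all $i$. We claim that the columns indexed by a light set $Y$ are
independent. It suffices to find one assignment of the variables, over the
algebraic closure, for which they are. Label $|Y|$ of the $k$ column positions
of the matrices $M_i$ by the elements of $Y$. Let $M_i$ be zero in the
positions $Y\cap B_i$ and generic elsewhere. Each $M_i$ is nonzero in at least
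$k-r=v$ positions. Any two of them are together nonzero in at least $k-a=2v$
positions, since $|B_i\cap B_j|\leq a$. By Hall's theorem, every stack has
full row rank. For $x\in Y$, the stack of $x$ annihilates the unit vector
labeled $x$, so we can choose the added rows to make $\bg_x$ a nonzero
multiple of that vector. This proves the claim.

Before specialization, the columns of $B_i$ lie in the $r$-dimensional kernel
of $M_i$. Hence $\rho(B_i)\leq r$. Every $r$-subset of $B_i$ is light, so
$B_i$ is a repair set.

Let $|X|=k+e$, and let $Y$ be a maximal light subset of $X$. Suppose that
$|Y|<k$. Then every element of $X\setminus Y$ lies in a block with
$|Y\cap B_i|=r$. There is at most one such block, since two would give
$|Y|\geq2r-a=k$. Hence $|X\setminus Y|\leq e$ and $|X|<k+e$, a contradiction.
So any $k+e$ columns have rank $k$, and $d\geq n-k+1-e=d^*$.
\end{IEEEproof}

Theorems~\ref{thm:main}--\ref{thm:u1} together give the following.

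\begin{corollary}\label{cor:exact}
If the parameters are not exceptional, then $d_{\max}=\bar d$. This distance
is attained over every sufficiently large field, and no nonlinear code
exceeds it. This applies in particular if $k/n\geq1/5$, if $\delta\leq r+4$,
or if $n\geq(r+\delta-1)(r+\delta-2)$.
\end{corollary}

We finish with the exceptional parameters. The next theorem shows that there,
too, no argument that uses only the axioms of a rank function can improve
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:matroid}
For all parameters, the largest minimum distance of a matroid of rank $k$ on
$[n]$ with $(r,\delta)_a$-locality is $\bar d$.
\end{theorem}
\begin{IEEEproof}
By Corollary~\ref{cor:exact} we may assume $u\geq2$ and $b\leq\ex$. Take the
blocks of Construction~\ref{con:B}, and define
\[ f(X,I)=|X\cup B_I|-e|I|,\qquad
   \rho(X)=\min\Big\{k,\ \min_{|I|\leq u}f(X,I)\Big\}. \]
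We have $f(X,\emptyset)=|X|$. By \eqref{eq:BI}, $f(X,I)\geq r$ if $|I|=1$, and
$f(X,I)\geq2r-a>r$ if $2\leq|I|\leq u$. Thus $\rho$ is monotone and
$\min\{|X|,r\}\leq\rho(X)\leq|X|$.

We check that $\rho(X)+\rho(Y)\geq\rho(X\cup Y)+\rho(X\cap Y)$. If $\rho(X)$
or $\rho(Y)$ equals $k$, this follows from monotonicity. Otherwise
$\rho(X)=f(X,I)$ and $\rho(Y)=f(Y,J)$ with $|I|,|J|\leq u$, and
\[ f(X,I)+f(Y,J)\geq f(X\cup Y,I\cup J)+f(X\cap Y,I\cap J). \]
The last term is at least $\rho(X\cap Y)$. The term before it is at least
$\rho(X\cup Y)$. This is clear if $|I\cup J|\leq u$. Otherwise
$u+1\leq|I\cup J|\leq2u\leq u^2$, so $I\cup J$ is not overfull by
Lemma~\ref{lem:over}, and the term is at least $k$.

So $\rho$ is the rank function of a matroid. Each $B_i$ is a repair set,
since $\rho(B_i)\leq f(B_i,\{i\})=r$ and every $r$-set has rank $r$. Finally,
$|X|\geq k+ue$ implies $\rho(X)=k$. Hence the matroid has rank $k$ and
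$d\geq d^*$.
\end{IEEEproof}

For linear codes, on the other hand, the restriction in
Theorem~\ref{thm:graph} cannot simply be dropped. The following theorem is
proved in Appendix~\ref{app:char}.

\begin{theorem}\label{thm:char}
Let $p$ be a prime and let $Q$ be a sufficiently large power of $p$. Put
$N=2(Q^2+Q+1)$, $b=(Q+1)(Q^2+Q+1)$, and
\[ r=4,\qquad k=13,\qquad \delta=b+9,\qquad n=N(b+12)-b. \]
Then a linear $[n,k,d^*]$ code with $(r,\delta)_a$-locality exists over some
finite field of characteristic $p$, but such codes exist in only finitely
many characteristics.
\end{theorem}

\section{Conclusion}\label{sec:concl}

We proved an upper bound on the minimum distance of codes with
$(r,\delta)_a$-locality that is attained by linear codes whenever it is
smaller than the Singleton-type bound. It is the exact optimum for matroids
in all cases, and for codes over large alphabets outside the range
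\eqref{eq:exc}.

For exceptional parameters, our general results give only
$d^*-\min\{\delta-1,\tau\}\leq d_{\max}\leq d^*$. We do not know whether $d^*$
is always attained there in at least one characteristic. We have also made no
attempt to reduce the field size, and explicit optimal codes over small
fields would be of interest.

\appendices

\section{Proofs of Propositions~\ref{prop:chain}--\ref{prop:graph}}
\label{app:prop}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:chain}]
By Lemma~\ref{lem:basic}-2), the union of the first $i$ members of $\cV$ has
rank at most $ir$ and nullity at least $ie$. For $i\leq u$ its rank is less
than $k$. For $i=u+1$ its nullity exceeds $ue+t$ by \eqref{eq:close}, so its
rank is $k$ by Lemma~\ref{lem:basic}-1), and no further member can follow.
This proves the first assertion and the bound $\eta(U(\cV))\geq je$.

If $j\leq u$, apply Lemma~\ref{lem:basic}-2) $u-j$ times, starting from
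$F(\cV)$. The resulting set has rank at most $ur<k$ and nullity at least
$\eta(F(\cV))+(u-j)e$. Lemma~\ref{lem:basic}-1) now gives 1).

For 2), extend $\cV$ to an independent family with $u+1$ members. Its union
has rank $k$, so $(u+1)r-a=k\leq\rho(F(\cV))+(u+1-j)r$. This is the second
inequality. The first follows from
$|U(\cV)|=\rho(F(\cV))+\eta(U(\cV))\geq\rho(F(\cV))+je$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:matroid}]
Subfamilies of independent families are independent, because the closure is
monotone. Let $\cV\subseteq\Gamma$, and let $\cV'$ be a maximal independent
subfamily of $\cV$. Every member of $\cV$ lies in $F(\cV')$, so
$F(\cV')=F(\cV)$. By Proposition~\ref{prop:chain} and \eqref{eq:close},
\[ |\cV'|=\begin{cases} u+1, & \text{if } \rho(F(\cV))=k,\\
   \floor{\eta(F(\cV))/e}, & \text{otherwise.}\end{cases} \]
Thus all maximal independent subfamilies of $\cV$ have the same size
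$h(\cV)$, and we have a matroid. Since $h(\cV)$ depends only on $F(\cV)$,
adding a repair set $S\subseteq F(\cV)$ does not change it. If
$S\not\subseteq F(\cV)$, then $\cV'\cup\{S\}$ is independent, and $h$
increases.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:circuit}]
Let $|\cV|=j+1$ with $2\leq j\leq u$, and put $F=F(\cV)$ and $\xi=\eta(F)-je$.
For $S\in\cV$, let $\cV_S=\cV\setminus\{S\}$ and
$\pi(S)=|S\setminus U(\cV_S)|$. The family $\cV_S$ is independent and
$F(\cV_S)=F$. By Proposition~\ref{prop:chain}-1),
\[ \pi(S)\leq|F|-|U(\cV_S)|=\eta(F)-\eta(U(\cV_S))\leq\xi\leq t. \]
A coordinate of $U(\cV)$ is either counted by some $\pi(S)$ or lies in at
least two members of $\cV$. Hence $2|U(\cV)|\leq\sum_{S\in\cV}(s+\pi(S))$,
that is,
\[ 2\Delta(\cV)\geq\sum_{S\in\cV}(s-\pi(S)). \]
Choose $S$ with $\pi(S)$ largest. By Proposition~\ref{prop:chain}-2),
\[ a\geq jr-\rho(F)\geq\Delta(\cV_S)=\Delta(\cV)-(s-\pi(S))
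   \geq\frac{j-1}{2}(s-\pi(S))\geq\frac{j-1}{2}(s-\xi). \]
Since $s-\xi\geq s-t>r>a$, this forces $j=2$. The same line then reads
$a\geq D\geq(s-\xi)/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:unique}]
Let $\cV_1,\cV_2$ be triangles, and put $F_i=F(\cV_i)$ and
$j=h(\cV_1\cup\cV_2)\in\{2,3,4\}$. If $j=2$, then $F_1=F_2$ by
Proposition~\ref{prop:matroid}. We exclude the other two values.

Suppose that $j=4$. Proposition~\ref{prop:chain}-2) gives
$\rho(F_1\cup F_2)\geq4r-a>3r$. But $\rho(F_i)<3r/2$ for $i=1,2$ by
Proposition~\ref{prop:circuit}, a contradiction.

Suppose that $j=3$. At most one member of $\cV_1$ is contained in $F_2$, since
otherwise $F_1\subseteq F_2$ and $j=2$. Choose two members of $\cV_1$ not
contained in $F_2$, and likewise two members of $\cV_2$ not contained in
$F_1$. These four sets are distinct, and any three of them are independent.
As $j=3$, they form a circuit with $4\leq u+1$ members. This contradicts
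Proposition~\ref{prop:circuit}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:graph}]
Let $S_1,\dots,S_N$ be in general position. For $x\in[n]$ put
$J_x=\{i:x\in S_i\}$, and for $I\subseteq[N]$ put $\cV_I=\{S_i:i\in I\}$. Then
\begin{equation}\label{eq:Delta}
 \Delta(\cV_I)=\sum_{x\in[n]}\max\{|J_x\cap I|-1,0\}+\sum_{i\in I}(s-|S_i|).
\end{equation}
Build a multigraph on $[N]$ as follows. For each $x$ with $J_x\neq\emptyset$,
add a path with vertex set $J_x$, and label its edges by $x$. For each $i$,
add $s-|S_i|$ unlabeled edges from $i$ to any other vertex. By
\eqref{eq:Delta}, $E(I)\leq\Delta(\cV_I)$ for all $I$, with equality for
$I=[N]$. If $|I|=u+1$, then $\cV_I$ is independent, so $E(I)\leq a$ by
Proposition~\ref{prop:chain}-2). Thus the multigraph is admissible, and it has
$\Delta(\cV_{[N]})\geq Ns-n=b$ edges.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:char}}\label{app:char}

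Here $u=a=3$, $s=b+12$, $e=b+8$, and $m=12$, and the numbers $N$ and $b$ agree
with \eqref{eq:par}. We use two known results. The first is the defect form
of Rado's theorem.

\begin{lemma}[{\cite{Rado}, see \cite[Section 11.2]{Oxley}}]\label{lem:rado}
Let $W_x$, $x\in X$, be finitely many subspaces of a finite-dimensional
vector space, and put $W_Y=\sum_{x\in Y}W_x$. There are vectors $\bg_x\in W_x$
spanning a space of dimension at least $c$ if and only if
$\dim W_Y+|X\setminus Y|\geq c$ for all $Y\subseteq X$.
\end{lemma}

The second concerns semi-algebraic relations, that is, relations defined by
a Boolean combination of real polynomial inequalities. It also follows from
\cite[Theorem 1.1]{FPS}, applied to the relation or to its complement.

\begin{lemma}[\cite{APPRS}]\label{lem:semi}
For every semi-algebraic relation
$\Lambda\subseteq\mathbb R^\nu\times\mathbb R^\nu$ there is $\gamma>0$ with
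the following property. Any finite sets $A,B\subseteq\mathbb R^\nu$ have
subsets $A',B'$ with $|A'|\geq\gamma|A|$ and $|B'|\geq\gamma|B|$ such that
$A'\times B'$ is \emph{homogeneous}, i.e., contained in $\Lambda$ or disjoint
from it.
\end{lemma}

\subsection{Existence in characteristic $p$}

Let $G$ be the point--line incidence graph of the projective plane over
$\F_Q$. It has $N$ vertices, $b$ edges, and girth $6$, so it is admissible.
We use the blocks of Construction~\ref{con:B}.

Let $\K$ be the algebraic closure of $\F_Q$. A \emph{flag} is an incident
point--line pair of the projective plane over $\K$. Write $\bx$ for the
homogeneous coordinates of the point and $\by$ for those of the line. Let
$\cR$ be the space of forms of degree $3$ in $\bx$ and degree $3$ in $\by$. A
flag $z$, with a fixed choice of coordinates, defines an evaluation
functional $\ev_z\in\cR^*$. For a vertex $i$ of $G$, let $L_i$ be the set of
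flags that contain $i$, and let $V_i$ be the span of $\{\ev_z:z\in L_i\}$. The
restrictions of $\cR$ to $L_i$ are the cubic forms on a projective line.
Hence $\dim V_i=4$, and any four flags of $L_i$ give a basis. The edges of $G$
are flags, and an edge lies in $L_i$ exactly when it is incident with $i$.

Put $L_I=\bigcup_{i\in I}L_i$ and $V_I=\sum_{i\in I}V_i$. Call a set $Z$ of
flags \emph{free over $I$} if the $\ev_z$, $z\in Z$, are independent modulo
$V_I$. To \emph{separate} $z\in Z$ means to find linear forms, at most three
in $\bx$ and at most three in $\by$, whose product vanishes on
$L_I\cup(Z\setminus\{z\})$ but not at $z$. Further linear factors that are
nonzero at $z$ turn this product into an element of $\cR$. So $\ev_z$ is then
outside the span of $V_I$ and the other members of $Z$.

\textbf{Claim 1}: Let $|I|\leq3$, and let $j\notin I$ have $c$ neighbors in
$I$. Then any $Z\subseteq L_j\setminus L_I$ with $|Z|\leq4-c$ is free over
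$I$.

By duality, let $j$ be a point, and let $z\in Z$. For each $i\in I$ not
adjacent to $j$, a linear form in $\bx$ vanishes on $L_i$ and not at $z$. For
each neighbor of $j$ in $I$, and for each other member of $Z$, we use a linear
form in $\by$. There are $c+|Z|-1\leq3$ of these, so $z$ is separated. This
proves the claim. Adding one vertex at a time, we conclude that
\begin{equation}\label{eq:dim}
 \dim V_I\geq4|I|-E(I)\qquad\text{for } |I|\leq4.
\end{equation}

\textbf{Claim 2}: Let $|I|=3$. Then any set $Z$ of at most $1+E(I)$ edges
outside $L_I$ is free over $I$.

To separate $z\in Z$, we use a form in $\bx$ for each point of $I$ and a form
in $\by$ for each line of $I$. For each other $z'\in Z$ we use a form in $\bx$
if the points of $z,z'$ differ, or a form in $\by$ if their lines differ. This
succeeds if $|Z|=1$. It also succeeds if $|Z|=2$, since then $I$ contains both
a point and a line. Let $|Z|=3$, so that $E(I)=2$. By duality, let $I$ consist
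of two points and a line. If all members of $Z$ have the same line $j$, then
$j$ has at most one neighbor in $I$, and Claim 1 applies. Otherwise, choose
$z,z'\in Z$ with different lines. Using a form in $\by$ for $z'$, we separate
$z$. The set $Z\setminus\{z\}$ is free by the previous case, so the claim
follows.

Now put $W_x=\K\,\ev_x$ if the coordinate $x$ is an edge, and $W_x=V_i$ if $x$
is a private coordinate of $i$. If $X$ is a $4$-subset of a block, then the
condition of Lemma~\ref{lem:rado} holds with $c=4$, since
$\dim W_Y\geq|Y|$ for all $Y\subseteq X$.

We show that the condition holds with $c=13$ for every $X$ of size $13+3e$.
It suffices to prove that $\dim W_Y<13$ implies $|Y|-\dim W_Y\leq3e$. Let $I$
be the set of vertices with a private coordinate in $Y$. Then
$V_I\subseteq W_Y$, so $|I|\leq3$ by \eqref{eq:dim}. If $|I|\leq2$, then
$|Y|\leq2s+b=3e$. If $|I|=3$, let $Z=Y\setminus B_I$, a set of edges outside
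$L_I$. By \eqref{eq:dim} and Claim 2,
\[ \dim W_Y\geq12-E(I)+\min\{|Z|,1+E(I)\}. \]
Since $\dim W_Y<13$, the minimum equals $|Z|$. As $|Y|\leq3s-E(I)+|Z|$, we get
$|Y|-\dim W_Y\leq3s-12=3e$.

Each of these finitely many rank conditions defines a nonempty Zariski-open
subset of $\prod_xW_x$. Since $\K$ is infinite, some choice of vectors
$\bg_x\in W_x$ satisfies all of them. A generic linear map $\cR^*\to\K^{13}$
preserves them. The images form a $13\times n$ matrix over a finite subfield
of $\K$. Every block has rank $4$, as does each of its $4$-subsets, and any
$13+3e$ columns have rank $13$. The code generated by this matrix has
$(r,\delta)_a$-locality and $d=d^*$.

\subsection{Nonexistence in large characteristic}

Suppose that such codes exist in infinitely many characteristics. There are
finitely many matroids on $[n]$, so one matroid with $(r,\delta)_a$-locality
and $d=d^*$ is representable in infinitely many characteristics.
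Representability is the solvability of a system of polynomial equations with
integer coefficients. By the Nullstellensatz, a system with no complex
solution has solutions in only finitely many characteristics. So the matroid
is represented by vectors in $\mathbb C^{13}$. We show that this is
impossible for large $Q$.

We have $t=0<\min\{e,\tau\}$ and $u=3$. By Proposition~\ref{prop:dich}, there
are repair sets $S_1,\dots,S_N$ in general position. Let
$V_i\subseteq\mathbb C^{13}$ now denote the span of $S_i$. These spaces are
distinct and have dimension at most $4$. Proposition~\ref{prop:chain}-1) gives
$\eta(S_i)=e$ and $\eta(S_i\cup S_j)=2e$ for $i\neq j$, whence
\begin{equation}\label{eq:meet}
 \dim(V_i\cap V_j)=|S_i\cap S_j|.
\end{equation}
Identify $i$ with a complex $13\times4$ matrix whose columns span $V_i$, that
is, with a point of $\mathbb R^{104}$. Let $\Lambda$ be the relation that two
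column spaces intersect nontrivially. It is given by
$\rank(A\,|\,B)<\rank A+\rank B$, so it is semi-algebraic and does not depend
on $Q$.

Start with the rectangle $[N]\times[N]$. In each round, use
Lemma~\ref{lem:semi} to split every non-homogeneous rectangle into at most
four, one of which is homogeneous and has at least $\gamma^2$ times its area.
After a bounded number of rounds, the non-homogeneous rectangles have total
area at most $N^2/25$. Take the common refinement of the sides of all the
rectangles. This is a partition of $[N]$ into a bounded number of parts such
that
\begin{equation}\label{eq:area}
 \sum_{(P',P)\text{ not homogeneous}}|P'|\,|P|\leq N^2/25,
\end{equation}
where the sum is over ordered pairs of parts, equal or not.

Take the admissible multigraph built in the proof of
Proposition~\ref{prop:graph}. It has at most $3N$ unlabeled edges, since
$s-|S_i|=\Delta(\{S_i\})\leq3$. Delete them, and keep one edge from each
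remaining parallel class. The result is a simple graph $G'$ with no $4$-cycle
and with at least $(b-3N)/3$ edges. Each label occurs at most twice at any
vertex. We count the edges of $G'$ according to the parts $P',P$ that contain
their ends.

If $P'\times P$ is disjoint from $\Lambda$, there are no such edges, by
\eqref{eq:meet}.

Let $P'\times P\subseteq\Lambda$, and suppose that the edges between $P'$ and
$P$ contain a subgraph of minimum degree at least $6$. Then we can greedily
choose in it a path $i_1i_2i_3i_4$ with three distinct labels. By
\eqref{eq:meet}, $S_{i_1}$ and $S_{i_4}$ share a coordinate. Either it differs
from the three labels, or it is one of them and lies in at least three of the
four sets. In both cases \eqref{eq:Delta} gives
$\Delta(\{S_{i_1},\dots,S_{i_4}\})\geq4$, contrary to
Proposition~\ref{prop:chain}-2). So there are at most $5|P'\cup P|$ edges
between $P'$ and $P$, and the homogeneous pairs contain $O(N)$ edges in
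total.

It remains to count the edges in non-homogeneous pairs. For a vertex $i$ and
a part $P$, let $\lambda(i,P)$ be one less than the number of neighbors of $i$
in $P$, or $0$ if there are none. Two vertices of $G'$ have at most one common
neighbor, so $\sum_i\lambda(i,P)^2\leq|P|^2$. Let $\sum'$ run over the pairs
$(i,P)$ for which the part of $i$ and the part $P$ form a non-homogeneous
pair. By \eqref{eq:area} and the Cauchy--Schwarz inequality,
\[ {\sum}'\lambda(i,P)\leq\Big({\sum}'|P|\Big)^{1/2}
   \Big(\sum_{i,P}\frac{\lambda(i,P)^2}{|P|}\Big)^{1/2}
   \leq\frac N5\,N^{1/2}. \]
Each edge is counted from both of its ends, so $G'$ has at most
$N^{3/2}/10+O(N)$ edges. Therefore $b\leq0.3\,N^{3/2}+O(N)$, with an implied
constant independent of $Q$. But $b\geq(N/2)^{3/2}>0.35\,N^{3/2}$, which is a
contradiction for large $Q$. This completes the proof of
Theorem~\ref{thm:char}.

\end{document}
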